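\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pa}{\partial}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Boundary two-curve Green's function for $2$-SLE:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhan showed that, for $\kappa\in(0,8)$, the probability that both curves of a $2$-SLE$_\kappa$ come within distance $r$ of an analytic boundary point is asymptotic to a constant times a power of $r$ times an explicit function. We give a short proof of this theorem. Only one curve is grown at a time, and a reflection coupling replaces the computation of a transition density. One argument covers every $\kappa\in(0,8)$ and every position of the boundary point. In the half-plane it also improves the exponents $5/6$ and $4/5$ in the known error bounds to any exponent less than $1$.
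\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
A $2$-SLE$_\kappa$ in a simply connected domain $D$ is a pair of random curves $(\eta_1,\eta_2)$ that link four distinct prime ends in a planar pattern, such that each curve, given the other, is a chordal SLE$_\kappa$ in the component left to it. We study the probability that both curves approach a point $z_0\in\pa D$. We assume that $\pa D$ is analytic near $z_0$: some conformal map of the unit disc sends $0$ to $z_0$, the open upper half-disc into $D$, and the rest of the disc into the complement of $D$.

Our purpose is to give a short proof of the following result, which is \cite[Theorem 1.1]{Zhan}. Let $\HH$ be the upper half-plane, $J(z)=-1/z$, and $F={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$.

\begin{Theorem}[Zhan]\label{main}
Let $\kappa\in(0,8)$, and let $D$, $(\eta_1,\eta_2)$ and $z_0$ be as above. Take a conformal map $f$ from $D$ onto $\HH$ with $f(z_0)=\infty$. Let $x=(x_1,\dots,x_n)$ list the finite $f$-images of the endpoints, put $x_{ji}=|x_j-x_i|$, and define $\alpha$ and $G$ as follows.
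\begin{enumerate}
\item[(A1)] If $z_0$ is not an endpoint and neither curve separates it from the other, label $x_1<x_2<x_3<x_4$, and set $\alpha=2(\frac{12}\kappa-1)$ and
\[ G(x)=(x_{21}x_{43})^{\frac8\kappa-1}(x_{31}x_{42})^{\frac4\kappa}\,F\Big(\frac{x_{32}x_{41}}{x_{31}x_{42}}\Big)^{-1}.\]
\item[(A2)] If $z_0$ is not an endpoint and one curve separates it from the other, label $x_1<x_2<x_3<x_4$, and set $\alpha=2(\frac{12}\kappa-1)$ and
\[ G(x)=(x_{32}x_{41})^{\frac8\kappa-1}(x_{31}x_{42})^{\frac4\kappa}\,F\Big(\frac{x_{21}x_{43}}{x_{31}x_{42}}\Big)^{-1}.\]
\item[(B)] If $z_0$ is an endpoint, label the three points so that $x_3$ is linked to $\infty$ and $x_2$ lies between $x_1$ and $x_3$, and set $\alpha=\frac{12}\kappa-1$ and
\[ G(x)=x_{21}^{\frac8\kappa-1}x_{31}^{\frac4\kappa}\,F\Big(\frac{x_{32}}{x_{31}}\Big)^{-1}.\]
\end{enumerate}
Then there is $C_*\in(0,\infty)$, depending only on $\kappa$ and the case, such that
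\begin{equation}\label{limit}
\lim_{r\downarrow0}r^{-\alpha}\,\PP[\dist(z_0,\eta_j)<r,\ j=1,2]=C_*\,|(J\circ f)'(z_0)|^\alpha\,G(x).
\end{equation}
In particular, the right side does not depend on $f$.
\end{Theorem}

In the notation of \cite{Zhan}, $x=(v_-,w_-,w_+,v_+)$ in Cases (A1) and (A2), and $x=(w_-,w_+,v_+)$ in Case (B). We deduce Theorem \ref{main} from a half-plane estimate, Theorem \ref{rate}, which also sharpens the convergence rates of \cite[Section 6]{Zhan}.

The boundary Green's function of a single SLE curve is due to Lawler \cite{Law-real}. The only earlier proof of Theorem \ref{main} known to us is the original one. It grows two curves simultaneously, develops a theory of commuting Loewner chains that may touch, and expands the transition density of a planar diffusion in orthogonal polynomials. The closest later work is by Huang, Wu and Yang \cite{HWY}. For $\kappa\le4$ and any number of curves, they use multi-time martingales and the transition density of Dyson Brownian motion to obtain sharp asymptotics for a capacity lifetime, and up-to-constants bounds for a geometric size of the curves.

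\subsection{Strategy}
Let $D=\HH$ and $z_0=\infty$, and let $p(x,R)$ be the probability that both curves reach $\{|z|\ge R\}$. By scaling, we must show that $u(x,1)=p(x,1)/G(x)$ has a positive finite limit as $x\to0$.

Grow a curve from any one of the points $x_i$. Then $G$ gives a local martingale, and weighting by it produces an SLE$_\kappa(2,\dots,2)$ process. This identity and a rough estimate for a curve whose endpoints are close show that $u$ is bounded above and below. Up to a small change of the radius, $u$ has the mean value property for the weighted process, whichever index $i$ is used.

To compare $u$ at two configurations, we grow from the index at which they differ most, with opposite Brownian motions, until that coordinate agrees. Then we choose a new index and repeat. The drift never increases the $\ell^1$ distance between the configurations. This distance is therefore dominated by a one-dimensional Brownian motion, and the configurations merge. As a result, the oscillation $\omega(r)$ of $u(\cdot,1)$ over $\{|x|\le r\}$ satisfies $\omega(r^2)\le C(r^2+r\omega(r))$, which gives both the limit and the rate.

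Several ingredients are borrowed. The change of measure is the one used in \cite{Zhan}, and we write $G$ as a ratio of partition functions as in \cite{HWY}. Absorbing a conformal distortion in a change of radius follows \cite{LR,Zhan}. Reflection coupling is due to Lindvall and Rogers \cite{LiRo}; see \cite{Cr} for its use in gradient estimates. The discrete heat equation behind the $\ell^1$ contraction is familiar from couplings of Dyson Brownian motions \cite{BEYY}. The iteration in Proposition \ref{bounds} is in the spirit of the box argument of \cite{BB}. What we add is the observation that switching the growing endpoint makes the coupling succeed, so that simultaneous growth is not needed.

\subsection{Outline}
Section \ref{prel} collects the standard facts that we use; no result of \cite{Zhan} is assumed. Section \ref{sec-bounds} bounds $u$ above and below. Section \ref{sec-coupling} gives the mean value inequalities and the coupling. Theorem \ref{main} is proved in Section \ref{sec-green}.

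\section{Preliminaries}\label{prel}
Fix $\kappa\in(0,8)$ and one of the three cases. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $\kappa$ unless we say otherwise. Let $\XX=\{x\in\R^n:x_1<\dots<x_n\}$, and let $|x|$ and $\|x\|_1$ be the Euclidean and $\ell^1$ norms. The link patterns in Cases (A1), (A2) and (B) are respectively
\[(x_1\lr x_2;\,x_3\lr x_4),\qquad (x_2\lr x_3;\,x_1\lr x_4),\qquad (x_1\lr x_2;\,x_3\lr\infty).\]
Let $\ell(x)$ be the smallest distance between two linked points. It is attained by two consecutive points.

\subsection{Hulls and the Loewner equation}
For an $\HH$-hull $K$, let $g_K:\HH\setminus K\to\HH$ be the conformal map with $g_K(z)=z+\hcap(K)/z+O(|z|^{-2})$ at $\infty$. All our hulls are generated by continuous curves, so $g_K^{-1}$ extends continuously to $\overline\HH$. If $K$ lies in a closed disc of radius $R$ centered on $\R$, then \cite[Section 3.4]{Law}
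\begin{equation}\label{hull}
\hcap(K)\le R^2,\qquad |g_K(z)-z|\le 3R\quad\text{on }\HH\setminus K.
\end{equation}
Suppose that this disc is centered at $0$. By reflection, $g_K$ is univalent on $\{|z|>R\}$. If it omits the value $a$ there, then $R/(g_K(R/\zeta)-a)=\zeta+(a/R)\zeta^2+\cdots$ is univalent in the unit disc. Bieberbach's inequality and Koebe's growth theorem give
\begin{equation}\label{koebe}
|a|\le2R,\qquad |g_K(z)-a|\ge (|z|-R)^2/|z|\quad\text{for }|z|>R.
\end{equation}
For a chordal Loewner curve $\eta$ with driving function $W$, we write $K_t$ for the hull generated by $\eta[0,t]$ and $g_t=g_{K_t}$. Thus $\hcap(K_t)=2t$ and $\pa_tg_t(z)=2/(g_t(z)-W_t)$. By \cite[Lemma 4.13]{Law},
\begin{equation}\label{size}
|\eta(t)-W_0|\le4\max\Big\{\sqrt t,\ \sup_{s\le t}|W_s-W_0|\Big\}.
\end{equation}

\subsection{The hypergeometric function}
Let $m=\frac4\kappa-1>-\frac12$ and $\phi(t)=[t(1-t)(1-\xi t)]^m$. By Euler's integral \cite[15.6.1]{DLMF}, $F(\xi)$ is a positive constant times $\int_0^1\phi\,dt$. So $F$ is continuous and positive on $[0,1]$. The function $G$ is homogeneous of degree $\alpha$, and its formula shows that
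\begin{equation}\label{G-size}
\ell(x)^\alpha\lesssim G(x)\lesssim (\ell(x)/|x|)^{\frac8\kappa-1}|x|^\alpha\lesssim|x|^\alpha .
\end{equation}
We also need the known inequality
\begin{equation}\label{F-ineq}
2+\kappa\xi F'(\xi)/F(\xi)\ge0,\qquad 0<\xi<1 .
\end{equation}
If $m\le0$, it holds because $F'\ge0$. If $m>0$, then
\[0=\int_0^1(t\phi)'\,dt=\int_0^1\Big(m+1-\frac{mt}{1-t}-\frac{m\xi t}{1-\xi t}\Big)\phi\,dt\le\int_0^1\Big(\frac4\kappa-\frac{2m\xi t}{1-\xi t}\Big)\phi\,dt,\]
and the right side is a positive multiple of $\frac4\kappa F(\xi)+2\xi F'(\xi)$.

\subsection{\texorpdfstring{$2$-SLE$_\kappa$}{2-SLE} and hypergeometric SLE}
For each domain and link pattern, $2$-SLE$_\kappa$ exists and is unique in law \cite{KL,MS2,MS3,MSW}. It is therefore invariant under conformal maps and reflections. Chordal SLE$_\kappa$ is reversible \cite{Zhan-rev,MS3}, so each curve may be oriented either way. Let $\PP_x$ be the law in $\HH$ with endpoints $x\in\XX$ and the chosen link pattern.

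Name the four endpoints $a,b,b',a'$ in cyclic order, in either direction, so that $a\lr b$ and $a'\lr b'$. Omitting all factors that contain $\infty$, define
\[\xi=\frac{(a-a')(b-b')}{(a-b')(b-a')}\in(0,1),\qquad Z=\big(|a-b|\,|a'-b'|\big)^{1-\frac6\kappa}\,\xi^{\frac2\kappa}F(\xi).\]
These are functions of $x$ that do not depend on the naming.

To \emph{grow from $x_i$} means the following. Orient the curve $\eta$ with endpoint $x_i$ away from $x_i$. Parametrize it by capacity up to the time $T$ at which it leaves $\HH\cup(x_{i-1},x_{i+1})$, where $x_0=-\infty$ and $x_{n+1}=+\infty$. For $t<T$, define $X_t\in\XX$ by $X^i_t=W_t$ and $X_t^j=g_t(x_j)$ for $j\ne i$. We use three standard properties.

\begin{enumerate}
\item[(P1)] \emph{Marginal law.} Almost surely $\eta$ avoids the endpoints of the other curve. The process $(X_t)_{t<T}$ is the maximal solution in $\XX$ of
\begin{equation}\label{SDE}
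dX^i_t=\sqrt\kappa\,dB_t+\kappa\,\pa_i\log Z(X_t)\,dt,\qquad dX_t^j=\frac{2\,dt}{X_t^j-X_t^i}\quad(j\ne i),
\end{equation}
where $B$ is a standard Brownian motion.
\item[(P2)] \emph{Domain Markov property.} Let $\tau$ be a stopping time for $\eta$. Given $\eta[0,\tau]$, on $\{\tau<T\}$, the $g_\tau$-images of the rest of $\eta$ and of the other curve have law $\PP_{X_\tau}$.
\item[(P3)] \emph{Trapping.} If $\eta[0,T)$ is bounded, then one of the two curves lies entirely in $\overline{K_T}$.
\end{enumerate}

Property (P1) says that $\eta$ is a hypergeometric SLE$_\kappa$ \cite[Proposition 6.10 and Section 3.2]{Wu}, written after the coordinate change of \cite{SW}. For (P2), the domain Markov property of chordal SLE shows that the remaining pair satisfies the definition of a $2$-SLE$_\kappa$ in $\HH\setminus K_\tau$. For (P3), note that at time $T$ the curve $\eta$ either ends or disconnects some $x_j$, $j\ne i$, from $\infty$. In the latter case, what remains of the curve with endpoint $x_j$ is confined to the closure of the bounded component of $\HH\setminus\eta[0,T]$ adjacent to $x_j$.

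\subsection{\texorpdfstring{SLE$_\kappa(2,\dots,2)$}{SLE(2,...,2)} processes}
Let $Z^*(x)=\prod_{i<j}x_{ji}^{2/\kappa}$. Comparing formulas, we see that $G=Z^*/Z$ in all three cases. For every $i$, both $Z$ and $Z^*$ are annihilated by
\[\mathcal D_i=\frac\kappa2\pa_i^2+\sum_{j\ne i}\Big(\frac2{x_j-x_i}\pa_j-\frac{6/\kappa-1}{(x_j-x_i)^2}\Big);\]
see \cite{BBK,Dub}. For $Z^*$ this is a direct computation, and for $Z$ it reduces to the hypergeometric equation for $F$. The equations for $n=3$ follow from those for $n=4$ on letting $x_4\to\infty$ after normalizing by a power of $x_4$.

Replacing $Z$ by $Z^*$ in (\ref{SDE}) gives the SLE$_\kappa(2,\dots,2)$ equation with index $i$:
\begin{equation}\label{SDE*}
dX^i_t=\sqrt\kappa\,dB_t+\sum_{j\ne i}\frac{2\,dt}{X_t^i-X_t^j},\qquad dX_t^j=\frac{2\,dt}{X_t^j-X_t^i}\quad(j\ne i).
\end{equation}
We write $\EE_x^*$ for expectation with respect to its solution started from $x$. The drifts sum to zero, so $X$ and $B$ generate the same filtration. The generators of (\ref{SDE}) and (\ref{SDE*}) are $h\mapsto \mathcal D_i(Zh)/Z$ and $h\mapsto\mathcal D_i(Z^*h)/Z^*$. Hence $G(X)$ is a local martingale for (\ref{SDE}), and $1/G(X)$ is one for (\ref{SDE*}).

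\begin{Lemma}\label{compact}
Run (\ref{SDE*}) from $x\in\XX$, choosing the index anew, as a function of the past, at each of the stopping times $0=t_0\le t_1\le\cdots\le\infty$. Let $t_\infty=\lim t_k$. Almost surely, for every finite $t$, the solution exists and stays in a compact subset of $\XX$ during $[0,t\wedge t_\infty)$. In particular, for a fixed index it exists for all time.
\end{Lemma}
\begin{proof}
Let $\widetilde G$ be the function $Z^*/Z$ for the other planar link pattern on the same four endpoints. In Case (B), this is $\widetilde G(x)=G(-x_3,-x_2,-x_1)$. For every index, the processes
\begin{equation}\label{three}
|X_t|^2-(\kappa+4n-4)t,\qquad 1/G(X_t),\qquad 1/\widetilde G(X_t)
\end{equation}
are local martingales, the first by It\^o's formula. On a finite time interval they are bounded below by a constant. By the maximal inequality, their paths are a.s.\ bounded there for as long as the solution exists. So $X$ stays bounded. Any two consecutive points are linked in one of the two patterns, so the upper bound in (\ref{G-size}) keeps every gap away from $0$.
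\end{proof}

\begin{Lemma}\label{girsanov}
Grow from any $x_i$. If $\tau$ is a bounded stopping time for $X$, and $\Phi\ge0$ is a measurable function of $X|_{[0,\tau]}$, then
\[\EE_x[\Phi;\,\tau<T]=G(x)\,\EE_x^*[\Phi/G(X_\tau)].\]
In particular, $\EE_x[G(X_\tau);\,\tau<T]=G(x)$.
\end{Lemma}
\begin{proof}
Let $T_k$ be the exit times of $X$ from an exhaustion of $\XX$ by compact sets. By Girsanov's theorem, weighting by the bounded martingale $G(X_{t\wedge T_k})/G(x)$ turns (\ref{SDE}) into (\ref{SDE*}) up to $T_k$. This proves the identity with both expectations restricted to $\{\tau<T_k\}$. Let $k\to\infty$. Then $T_k\uparrow T$ on the left, and $T_k\uparrow\infty$ on the right by Lemma \ref{compact}.
\end{proof}

\section{Up-to-constants Estimates}\label{sec-bounds}
Define
\[M=\min_{j=1,2}\ \sup_{z\in\eta_j}|z|,\qquad p(x,R)=\PP_x[M\ge R],\qquad u(x,R)=p(x,R)/G(x).\]
The function $u$ is nonincreasing in $R$, and by scaling
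\begin{equation}\label{scaling}
u(Rx,R)=R^{-\alpha}u(x,1).
\end{equation}
In this section we show that $u(x,1)\asymp1$ for small $x$. We begin with a rough bound. Fix $\gamma=\frac12\min\{1,\frac8\kappa-1\}$.

\begin{Lemma}\label{rough}
Let $x\in\XX$, and let $a<b$ be linked points with $b-a=\ell(x)$. For $s>0$, the $\PP_x$-probability that both curves meet $\{|z-a|\ge s\}$ is $\lesssim(\ell(x)/s)^\gamma$.
\end{Lemma}
\begin{proof}
We have
\[\kappa\,\pa_a\log Z=\frac{6-\kappa}{b-a}+\Theta,\qquad \Theta=\Big(2+\kappa\xi\frac{F'(\xi)}{F(\xi)}\Big)\pa_a\log\xi .\]
The cross ratio $\xi$ increases as $a$ moves towards $b$, so $\Theta\ge0$ by (\ref{F-ineq}). Grow from $a$, and put $U_t=g_t(b)-W_t$. By (\ref{SDE}),
\[dU_t=-\sqrt\kappa\,dB_t+\Big(\frac{\kappa-4}{U_t}-\Theta(X_t)\Big)dt .\]
Let $c=\frac{\kappa\gamma}2(\frac8\kappa-1-\gamma)>0$. By It\^o's formula,
\[N_t=U_t^\gamma+c\int_0^tU_v^{\gamma-2}\,dv,\qquad t<T,\]
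is a nonnegative local supermartingale. So for $r>0$, outside an event of probability at most $(\ell(x)/r)^\gamma$, we have $N<r^\gamma$ on $[0,T)$. In that case, for all $t<T$,
\[U_t<r,\qquad t\le r^{2-\gamma}\int_0^tU_v^{\gamma-2}dv\le \frac{r^2}c,\qquad g_t(b)-b=\int_0^t\frac{2\,dv}{U_v}\le \frac{2r}c .\]
Hence $|W_t-a|\le(1+2/c)r$, and by (\ref{size}) the curve $\eta[0,T)$ stays within distance $Cr$ of $a$. By (P3), so does the whole of one of the two curves. Take $r=s/(2C)$.
\end{proof}

\begin{Proposition}\label{bounds}
For $x\in\XX$ with $|x|<\frac12$, we have $u(x,1)\asymp1$.
\end{Proposition}
\begin{proof}
Let $\frac12\le R<R+2\delta\le1$. We explore the pair in two stages. First grow $\eta_1$ from a finite endpoint until it hits $\{|z|=R\}$. Then map out this piece, and grow the image of $\eta_2$ from a finite endpoint until $\eta_2$ hits $\{|z|=R+\delta\}$. Both stopping times are bounded, by (\ref{hull}). Let $A$ be the event that each stage is completed before its time $T$. On $A$, let $K\subset\{|z|\le R+\delta\}$ be the hull generated by the two pieces, and let $\widehat X\in\XX$ be the final configuration. By (P2) and two applications of Lemma \ref{girsanov},
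\begin{equation}\label{two-stage}
\EE_x[G(\widehat X);A]=G(x).
\end{equation}
If $A$ fails, then (P3) confines one of the curves to $\{|z|\le R+\delta\}$. Therefore
\[\{M\ge R+2\delta\}\subset A\subset\{M\ge R\}.\]
On $A$, each point $g_K^{-1}(\widehat X^j)$ is a tip or an unused endpoint, so it lies in $\{|z|\le R+\delta\}$. Thus $g_K$ omits $\widehat X^j$ outside this disc, and (\ref{koebe}) gives
\begin{equation}\label{far}
|\widehat X^j|\le2,\qquad |g_K(z)-\widehat X^j|\ge\delta^2\quad\text{for }|z|\ge R+2\delta .
\end{equation}

For the lower bound, take $R=\frac12$ and $\delta=\frac14$. By (\ref{G-size}) and (\ref{far}), $G(\widehat X)\lesssim1$. So (\ref{two-stage}) gives $G(x)\lesssim\PP_x[A]\le p(x,\frac12)$. Applying this to $x/2$ and using (\ref{scaling}), we get $u(x,1)\gtrsim1$.

For the upper bound, split $A$ according to the size of $\ell(\widehat X)$. By (\ref{G-size}), (\ref{two-stage}) and Markov's inequality,
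\[\PP_x[A,\ \ell(\widehat X)>\delta^3]\lesssim\delta^{-3\alpha}G(x).\]
On $A\cap\{\ell(\widehat X)\le\delta^3\}$, the conditional probability of $\{M\ge R+2\delta\}$ given the exploration is $\lesssim\delta^\gamma$. This follows from (P2), (\ref{far}) and Lemma \ref{rough} with $s=\delta^2$. Hence
\[p(x,R+2\delta)\lesssim\delta^{-3\alpha}G(x)+\delta^\gamma p(x,R).\]
For $p_k=p(x,\frac12+2^{-k})$, $k\ge1$, this reads $p_k\le C8^{\alpha k}G(x)+C2^{-\gamma k}p_{k+1}$. We iterate this inequality. Since $p_k\le1$ and $\prod_{j\le k}(C2^{-\gamma j})\to0$, the remainder vanishes, and
\[p(x,1)=p_1\le G(x)\sum_{k\ge1}C^k\,8^{\alpha k}\,2^{-\gamma k(k-1)/2}\lesssim G(x).\qedhere\]
\end{proof}

\section{Coupling of Two Configurations}\label{sec-coupling}
\subsection{Mean value inequalities and continuity}
\begin{Lemma}\label{mean}
Fix any index $i$. Let $R\ge\frac34$, and let $\tau\le\frac1{64}$ be a stopping time for $X$ such that $|X_t|\le\frac14$ up to time $\tau$. Then
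\[\EE_x^*[u(X_\tau,R+8\tau)]\le u(x,R)\le\EE_x^*[u(X_\tau,R-8\tau)].\]
\end{Lemma}
\begin{proof}
Grow from $x_i$ under $\PP_x$. Before time $\tau\wedge T$, the Loewner vector field $2/(z-W_t)$ has modulus at most $8$ on $\{|z|\ge\frac12\}$. So points with $|z|>\frac58$ are not swallowed, and $\eta$ stays in $\{|z|\le\frac58\}$ until that time. By (P3), $\{M\ge R\}\subset\{\tau<T\}$. On $\{\tau<T\}$, let $M'$ be the value of $M$ for the image pair in (P2). The same speed bound, applied to the backward and forward flows, shows that on this event
\[M'\ge R+8\tau\quad\Longrightarrow\quad M\ge R\quad\Longrightarrow\quad M'\ge R-8\tau .\]
By (P2),
\[\EE_x[p(X_\tau,R+8\tau);\,\tau<T]\le p(x,R)\le\EE_x[p(X_\tau,R-8\tau);\,\tau<T].\]
Now apply Lemma \ref{girsanov} and divide by $G(x)$.
\end{proof}

The coupling below may need infinitely many steps. The next lemma lets us pass to the limit.

\begin{Lemma}\label{cont}
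If two sequences $(x^k)$ and $(y^k)$ in $\XX$ converge to the same point $x\in\XX$, and $0<R'<R$, then
\[\limsup_{k\to\infty}\,\big(u(x^k,R)-u(y^k,R')\big)\le0 .\]
\end{Lemma}
\begin{proof}
Grow from $x_1$ under $\PP_x$. The cross ratio $\xi(X_t)$ is an It\^o process with continuous coefficients. Its diffusion coefficient is nonzero, because $\pa_1\xi\ne0$. So a.s.\ it takes values on both sides of $\xi(x)$ at arbitrarily small times. Hence $\tau_k=\inf\{t<T:\xi(X_t)=\xi(x^k)\}$ tends to $0$ a.s.

On $\{\tau_k<T\}$, there is a M\"obius automorphism $\varphi_k$ of $\HH$ that takes the four endpoints given by $X_{\tau_k}$ to those given by $x^k$. By (P2), the images of the remaining curves under $\varphi_k\circ g_{\tau_k}$ have conditional law $\PP_{x^k}$. As $k\to\infty$, $\varphi_k$ tends to the identity and $\eta[0,\tau_k]$ shrinks to a point. By (\ref{hull}), these images converge a.s.\ to the original curves in the spherical Hausdorff metric. Thus the law of $M$ under $\PP_{x^k}$ converges weakly on $[0,\infty]$ to its law under $\PP_x$. The same holds for $(y^k)$, and so
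\[\limsup_k p(x^k,R)\le\PP_x[M\ge R]\le\PP_x[M>R']\le\liminf_k p(y^k,R').\]
The lemma follows, since $G$ is continuous and positive at $x$.
\end{proof}

\subsection{Reflection coupling with a changing index}\label{construction}
Let $x,y\in\XX$, and let $B$ be a standard Brownian motion. We construct processes $X$ and $Y$, started from $x$ and $y$, and stopping times $0=t_0\le t_1\le\cdots$. Write $\Delta=X-Y$.

At time $t_k$, let $i$ be the first index that maximizes $|\Delta^i_{t_k}|$, and choose $e\in\{-1,1\}$ with $e\Delta^i_{t_k}\ge0$. Run (\ref{SDE*}) with index $i$ for both processes, driving $X$ by the increments of $eB$ and $Y$ by those of $-eB$. Let $t_{k+1}$ be the first time $t\ge t_k$ at which $\Delta_t^i=0$. Finally let $t_\infty=\lim t_k$.

\begin{Lemma}\label{coupling}
For $t>0$ we have $\PP[t_\infty>t]\lesssim|x-y|/\sqrt t$. Almost surely, $X_{t_k}$ and $Y_{t_k}$ converge to the same point of $\XX$.
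\end{Lemma}
\begin{proof}
Consider the step $(t_k,t_{k+1})$, with index $i$. For $j\ne i$ put
\[c_j=\frac2{(X^j-X^i)(Y^j-Y^i)} .\]
This is positive, because $X$ and $Y$ are ordered in the same way. Subtracting the two copies of (\ref{SDE*}) gives
\[d\Delta^j=c_j(\Delta^i-\Delta^j)\,dt\quad(j\ne i),\qquad d\Delta^i=2e\sqrt\kappa\,dB-\sum_{j\ne i}c_j(\Delta^i-\Delta^j)\,dt .\]
During the step, $\Delta^i$ has constant sign $e$ and the other coordinates are $C^1$. So no local time appears, and
\[d\|\Delta\|_1=2\sqrt\kappa\,dB-\sum_{j\ne i}c_j(\sign\Delta^i-\sign\Delta^j)(\Delta^i-\Delta^j)\,dt .\]
Each summand is nonnegative. Adding up the steps, we obtain
\[0\le\|\Delta_t\|_1\le\|x-y\|_1+2\sqrt\kappa\,B_t,\qquad t<t_\infty .\]
Once $\Delta$ vanishes, the current step ends and all later steps have length zero. So $t_\infty$ is at most the time at which $B$ first hits $-\|x-y\|_1/(2\sqrt\kappa)$. The reflection principle gives the tail bound, and in particular $t_\infty<\infty$ a.s.

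By Lemma \ref{compact}, $X$ and $Y$ stay in a random compact subset of $\XX$ before $t_\infty$. Their drifts are therefore bounded, and their martingale parts have finite quadratic variation. So both converge in $\XX$ as $t\uparrow t_\infty$. The largest coordinate of $\Delta_{t_k}$ in absolute value vanishes at $t_{k+1}$. Hence $\max_j|\Delta^j_{t_k}|\le|\Delta_{t_{k+1}}-\Delta_{t_k}|\to0$, and the two limits agree.
\end{proof}

\section{Boundary Green's Functions}\label{sec-green}
\begin{Theorem}\label{rate}
In each of the three cases there is $C_*\in(0,\infty)$, depending only on $\kappa$, such that for every $\beta\in(0,1)$, $x\in\XX$ and $L\ge8|x|$,
\[p(x,L)=C_*\,L^{-\alpha}\,G(x)\,\big(1+O((|x|/L)^\beta)\big).\]
The implicit constant depends only on $\kappa$ and $\beta$.
\end{Theorem}
\begin{proof}
For $0<r\le\frac18$, let
\[\omega(r)=\sup\{u(x,1)-u(y,1):x,y\in\XX,\ |x|,|y|\le r\}.\]
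This function is bounded, by Proposition \ref{bounds}. We claim that
\begin{equation}\label{recursion}
\omega(r^2)\lesssim r^2+r\,\omega(r).
\end{equation}

Let $x',y'\in\XX$ with $|x'|,|y'|\le r^2$. Put $\delta=8r^2\le\frac18$, $x=(1+\delta)x'$ and $y=(1-2\delta)y'$. Then $|x|,|y|\le2r^2<r$. Run the coupling of Section \ref{construction} from $x$ and $y$. Let $\theta$ be the minimum of $t_\infty$, $r^2$, and the first time at which $|X|$ or $|Y|$ equals $r$.

We first bound the probability that the coupling is stopped before it succeeds. By Lemma \ref{coupling},
\[\PP[t_\infty>r^2]\lesssim r,\qquad \EE[\theta]\le\int_0^{r^2}\PP[t_\infty>t]\,dt\lesssim r^3 .\]
The first local martingale in (\ref{three}) is bounded up to time $\theta$. So $\EE[|X_\theta|^2]=|x|^2+(\kappa+4n-4)\EE[\theta]\lesssim r^3$, and the same bound holds for $Y$. Therefore
\begin{equation}\label{fail}
\PP[\theta<t_\infty]\le\PP[t_\infty>r^2]+r^{-2}\,\EE\big[|X_\theta|^2+|Y_\theta|^2\big]\lesssim r .
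\end{equation}

Let $\theta_k=\theta\wedge t_k$. Given the past at time $t_k$, each of $X$ and $Y$ solves (\ref{SDE*}) with a fixed index during the next step, and each determines the increments of $B$. So $\theta_{k+1}-\theta_k$ is a stopping time for either process, and Lemma \ref{mean} applies to every step. It shows that, as sequences in $k$,
\[u(X_{\theta_k},1+\delta-8\theta_k)\ \text{ is a submartingale,}\qquad u(Y_{\theta_k},1-2\delta+8\theta_k)\ \text{ is a supermartingale.}\]
Since $8\theta_k\le\delta$ and $u$ is nonincreasing in the radius, we get for every $k$
\[u(x,1+\delta)-u(y,1-2\delta)\le\EE[S_k],\qquad S_k:=u(X_{\theta_k},1)-u(Y_{\theta_k},1-\delta).\]
We always have $S_k\le u(X_{\theta_k},1)-u(Y_{\theta_k},1)\le\omega(r)$. On $\{\theta=t_\infty\}$, Lemmas \ref{coupling} and \ref{cont} give $\limsup_kS_k\le0$. By Fatou's lemma, applied to $\omega(r)-S_k$, and by (\ref{fail}),
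\[u(x,1+\delta)-u(y,1-2\delta)\le\omega(r)\,\PP[\theta<t_\infty]\lesssim r\,\omega(r).\]
By (\ref{scaling}) and Proposition \ref{bounds}, the left side equals
\[(1+\delta)^{-\alpha}u(x',1)-(1-2\delta)^{-\alpha}u(y',1)=u(x',1)-u(y',1)+O(r^2).\]
This proves (\ref{recursion}).

If $\omega(r)=O(r^\beta)$ for some $\beta\in[0,1)$, then (\ref{recursion}) gives $\omega(r)=O(r^{(1+\beta)/2})$. Starting from $\beta=0$ and iterating, we obtain $\omega(r)=O(r^\beta)$ for every $\beta<1$. So $u(x,1)$ has a limit $C_*$ as $x\to0$ in $\XX$, and $|u(x,1)-C_*|\le\omega(|x|)$ for $|x|\le\frac18$. By Proposition \ref{bounds}, $0<C_*<\infty$. The theorem follows because $p(x,L)=L^{-\alpha}G(x)\,u(x/L,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(f(\eta_1),f(\eta_2))$ is a $2$-SLE$_\kappa$ in $\HH$. If $x_3<x_2<x_1$ in Case (B), we reflect it in the imaginary axis, which changes neither $M$ nor $G$. So we may take its law to be $\PP_x$ with $x\in\XX$.

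By Schwarz reflection, $J\circ f$ extends conformally to a neighborhood of $z_0$, and sends $z_0$ to $0$. Let $\lambda=|(J\circ f)'(z_0)|>0$. For $z\in D$, we have $f(z)\to\infty$ if and only if $z\to z_0$, and then $\lambda|z-z_0||f(z)|\to1$. Thus, for any $\varepsilon\in(0,1)$ and all small $r$,
\[p\Big(x,\frac{1+\varepsilon}{\lambda r}\Big)\le\PP[\dist(z_0,\eta_j)<r,\ j=1,2]\le p\Big(x,\frac{1-\varepsilon}{\lambda r}\Big).\]
Multiply by $r^{-\alpha}$, let $r\downarrow0$ using Theorem \ref{rate}, and then let $\varepsilon\downarrow0$. This gives (\ref{limit}).
\end{proof}

\begin{Remark}
If $x_1\le0\le x_n$, then $|x|\asymp x_n-x_1$. In Cases (A2) and (B), $M$ is the maximal modulus on the curve joining the closest linked pair, and that curve is a hypergeometric SLE$_\kappa$. Also, the estimate for $\PP_x[M\ge L]$ implies the same estimate for $\PP_x[M>L]$, by continuity of the bounds in $L$. So Theorem \ref{rate} contains the uniform estimates of \cite[Theorems 6.2, 6.4 and 6.5]{Zhan}, with any $\beta<1$ in place of the exponents $\frac56$, $\frac56$ and $\frac45$ obtained there.
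\end{Remark}

\end{document}
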